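\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigo}{\mathcal O}
\newcommand{\real}{\mathbf R}
\newcommand{\iu}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\tu}{\widetilde u}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp error bounds for the Boris algorithm with large step sizes in a strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Boris algorithm is analysed for step sizes $h$ that may far exceed the gyroperiod, in a magnetic field of strength $1/\eps$ and arbitrary geometry. Its accuracy is shown to be governed by $\delta=\eps+h^2/\eps$. Without any non-resonance condition, the position, the parallel velocity and the magnetic moment have errors $\bigo(\delta)$, and the $\bigo(\eps)$ drift across the field lines has an error $\bigo(\eps\delta)$. A matching lower bound shows that the restriction $h^2\ll\eps$ is necessary in general. For larger steps the method follows a different limit equation, which can trap free particles. A filter applied to the starting velocity reduces the error of the guiding center to $\bigo(\delta^2)$, apart from a single step size resonance. The results are obtained by matching modulated Fourier expansions of the exact and numerical solutions.
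\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines the step sizes for which the Boris algorithm correctly integrates the motion of a charged particle in a strong magnetic field,
\begin{equation}\label{ode}
\ddot x=\frac1\eps\,\dot x\times B(x)+E(x),\qquad 0<\eps\le 1 .
\end{equation}
We assume that $B,E:\real^3\to\real^3$ are smooth and independent of $\eps$, that $\dv B=0$ and $|B|\ge1$, and that $E$ is bounded. The initial data are bounded independently of $\eps$. Both the strength and the direction of $B$ may vary on the length scale $1$.

The particle gyrates around a guiding center, with period and radius of order $\eps$. The guiding center moves along a field line under the electric force and the mirror force, and it drifts across the field lines with a speed of order $\eps$; see \cite{northrop}.

The {\it Boris algorithm} \cite{boris} with step size $h$ is the recursion
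\begin{equation}\label{twostep}
\frac{x^{n+3/2}-2x^{n+1/2}+x^{n-1/2}}{h^2}
=\frac{x^{n+3/2}-x^{n-1/2}}{2h}\times\frac{B(x^{n+1/2})}{\eps}+E(x^{n+1/2}).
\end{equation}
It is the usual particle pusher of plasma simulation \cite{birdsall}, and it remains stable when $h\gg\eps$. Parker and Birdsall \cite{parker} argued in 1991, by formal analysis and experiments, that the guiding center motion and its drifts survive in this regime although the gyration is wrong; see also \cite{cohen,ricketson}. To our knowledge it has remained open whether this holds in a general field, and up to which step size.

The available rigorous results concern other methods or other initial data. A variational integrator for \eqref{ode} is analysed in \cite{hl20} for $h\le C\eps$. In the same range of step sizes, Hairer, Lubich and Wang \cite{hlw20} obtain $\bigo(\eps^2)$ errors with a filtered Boris algorithm, for fields in maximal ordering, whose direction varies only by $\bigo(\eps)$. For such fields and $h^2\ge\eps$, Hairer, Lubich and Shi \cite{hls22} analyse \eqref{twostep} after the normal component of the initial velocity has been removed. For general fields, Xiao and Qin \cite{xiao} remove this component and add the mirror force to $E$, and Lubich and Shi \cite{ls23} prove $\bigo(h^2)$ errors for the resulting method when $h^2\sim\eps$. Multiscale, splitting and exponential integrators are studied in \cite{chartier,wangzhao,hochbruck}. None of these results covers the unmodified algorithm in a general field with $h\gg\eps$.

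We show that the answer depends on the parameter
\begin{equation}\label{delta}
\delta=\eps+\frac{h^2}{\eps}.
\end{equation}
The claim of Parker and Birdsall is true when $\delta\to0$, and it is false in general otherwise. Heuristic indications of such a threshold exist for implicit methods. Ascher and Reich \cite{ascher} point out the role of $h^2/\eps$ for the midpoint rule applied to stiff springs, and Ricketson and Chac\'on \cite{ricketson} restrict their step size so that successive steps sample enough gyrophases.

Our approach is taken from \cite{hlw20}: one derives modulated Fourier expansions of the exact and numerical solutions, compares their coefficients, and chooses a filter that removes the discrepancy. The expansions in \cite{hlw20} require all divisors to be bounded away from zero. For \eqref{twostep} with $h\gg\eps$, the divisor of the second harmonic tends to zero. We therefore compute the leading harmonics explicitly and keep track of the size of their divisors. It turns out that the slow equations and the first harmonics agree, and that the whole first-order error comes from the second harmonic.

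In Section~\ref{sec:alg} we formulate the algorithm and a filter for its starting velocity. Section~\ref{sec:main} states the main results, Theorems~\ref{thm:main} and~\ref{thm:filter}. The expansions of the exact and numerical solutions are derived in Sections~\ref{sec:exact} and~\ref{sec:num}, and they are compared in Section~\ref{sec:proof}.

In Section~\ref{sec:large} we identify the limit of the method for $h^2\ge c\eps$. Section~\ref{sec:example} gives a field in which this limit traps particles that should move freely. The Appendix shows how to evaluate the filter without derivatives of $B$.

\section{Boris algorithm and filtered starting velocity}\label{sec:alg}

We write
\[
\beta=|B|,\qquad b=B/\beta,\qquad \Pi=I-bb^\top,\qquad \widehat b\,v=b\times v,\qquad v_\perp=\Pi v .
\]
The Jacobian matrix $b'$ satisfies $b^\top b'=0$. On the plane orthogonal to $b$ it splits as
\begin{equation}\label{shear}
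\Pi b'\Pi=\tfrac12(\dv b)\,\Pi+\omega\,\widehat b+S,
\end{equation}
where $\omega$ is a scalar and $S$ is symmetric with $Sb=0$ and $\tr S=0$. These properties imply $\widehat bS=-S\widehat b$. We call $S$ the {\it shear}. It measures how a circular cross-section of a flux tube becomes elliptic along the field line.

For a state $u=(x,v)$, the parallel velocity, the magnetic moment and the guiding center are
\begin{equation}\label{pmuX}
p(u)=b(x)\cdot v,\qquad \mu(u)=\frac{|v_\perp|^2}{2\beta(x)},\qquad X(u)=x+\eps\,\frac{v\times b(x)}{\beta(x)} .
\end{equation}
We denote the exact solution by $u(t)=(x(t),\dot x(t))$ and its approximation at $t^n=nh$ by $u^n=(x^n,v^n)$.

\begin{algorithm}[Boris algorithm]\label{alg:boris}
Starting from $u^0=u(0)$, compute
\begin{equation}\label{boris}
\begin{aligned}
x^{n+1/2}&=x^n+\tfrac h2\,v^n,\\
v^{n+1}-v^n&=\tfrac h{2\eps}\,(v^{n+1}+v^n)\times B(x^{n+1/2})+hE(x^{n+1/2}),\\
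x^{n+1}&=x^{n+1/2}+\tfrac h2\,v^{n+1}.
\end{aligned}
\end{equation}
\end{algorithm}

The points $x^{n+1/2}$ satisfy \eqref{twostep}. For $h\gg\eps$ they oscillate with an amplitude of order $h$. Their means $x^n$ have the physical gyroradius in a constant field; cf.~\cite{chin}.

\medskip\noindent{\bf Rotation form.}
Let $R_\varphi v=pb+\cos\varphi\;v_\perp+\sin\varphi\;v\times b$ be the rotation about $b(x)$. Define the angle $\theta(x)\in(0,\pi)$ by
\begin{equation}\label{theta}
\tan\frac\theta2=\tau,\qquad \tau=\frac{h\beta}{2\eps}.
\end{equation}
Since $\nabla\theta=\sin\theta\,\nabla\beta/\beta$, all derivatives of $\theta$ are locally bounded, uniformly in $h$ and $\eps$. We introduce the state just before the rotation and an auxiliary map,
\[
\tu^n=\bigl(x^{n+1/2},\,v^n+\tfrac h2E(x^{n+1/2})\bigr),\qquad
\Psi_s(x,v)=\bigl(x+sv+s^2E(x),\,v+sE(x)\bigr).
\]
With $\mathcal R(x,v)=(x,R_{\theta(x)}v)$, the step \eqref{boris} reads
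\begin{equation}\label{rotform}
u^n=\Psi_{-h/2}(\tu^n),\qquad u^{n+1}=\Psi_{h/2}(\mathcal R\tu^n).
\end{equation}
In particular $|v^{n+1}|\le|v^n|+h\sup|E|$. On a finite time interval, the exact and numerical solutions thus stay in a ball that is independent of $h,\eps\in(0,1]$.

\medskip\noindent{\bf Filter.}
The matrix $A=\frac\beta8\,\widehat b\,S$ is symmetric and satisfies $Ab=0$. We put
\begin{equation}\label{eta}
\sigma(u)=v\cdot Av,\qquad \eta(u)=(v\cdot Av)\,b-(b\cdot v)\,Av ,
\end{equation}
so that $b\cdot\eta=\sigma$ and $v\cdot\eta=0$.

\begin{algorithm}[Boris algorithm with filtered starting velocity]\label{alg:filter}
Apply the steps \eqref{boris} with
\[
x^0=x(0),\qquad v^0=\dot x(0)+\frac{h^2}{\eps}\,\eta(u(0)).
\]
Where output is required, return $u^n_*=\bigl(x^n,\;v^n-\frac{h^2}\eps\,\eta(u^n)\bigr)$.
\end{algorithm}

The time stepping is unchanged. Modifying only the starting and output values is the familiar idea of processing \cite[Section~V.3]{gni}.

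\section{Statement of the main results}\label{sec:main}

We fix $T>0$ and $M>0$ and assume $|u(0)|\le M$. All $\bigo$-constants are independent of $\eps,h\in(0,1]$ and of $n$ with $nh\le T$. They depend on $T$, $M$, $\sup|E|$, and on bounds of $B$, $E$ and their derivatives on a fixed ball. We shall often use that $h\le\delta/2$ and $h^2+\eps^2=\eps\delta$. The flow of the vector field $b$ is denoted by $\Phi_s$, so that $s\mapsto\Phi_s(x)$ is the field line through $x$.

\begin{theorem}\label{thm:main}
The numerical solution of Algorithm~\ref{alg:boris} has the following properties.

(a) If $\delta\le1$, then
\[
x^n-x(t^n)=\bigo(\delta),\qquad p(u^n)-p(u(t^n))=\bigo(\delta),\qquad \mu(u^n)-\mu(u(t^n))=\bigo(\delta).
\]

(b) If $\delta\le1$, then there are real numbers $\ell_n=\bigo(\delta)$ such that
\[
X(u^n)=\Phi_{\ell_n}\bigl(X(u(t^n))\bigr)+\bigo(\eps\delta).
\]

(c) Suppose that $\dot x(0)\cdot S(x(0))\,\dot x(0)\ne0$. Then there are positive constants $c_0,C_0,h_0$, depending also on this number, such that
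\[
\max_{nh\le T}\,\bigl|p(u^n)-p(u(t^n))\bigr|\ge c_0\min\Bigl(1,\frac{h^2}\eps\Bigr)
\qquad\text{for }\ C_0\eps\le h\le h_0 .
\]
\end{theorem}

Part (b) says that the numerical guiding center lies on the correct field line up to $\bigo(\eps\delta)$. This is smaller by the factor $\delta$ than the $\bigo(\eps)$ displacement caused by the drifts. Parts (a) and (c) show that the error is exactly of order $\min(1,h^2/\eps)$ in the range of (c). For such initial data and $h,\eps\to0$, the errors in (a) therefore tend to zero if and only if $h^2/\eps\to0$. The gyrophase is not approximated.

\begin{theorem}\label{thm:filter}
Assume that $\delta\le1$ and that, for some $c>0$,
\begin{equation}\label{nonres}
\Bigl|\,\frac h\eps\,|B(x(t))|-2\sqrt3\,\Bigr|\ge c\qquad\text{for }\ 0\le t\le T .
\end{equation}
Then the output of Algorithm~\ref{alg:filter} satisfies
\[
X(u^n_*)-X(u(t^n))=\bigo(\delta^2),
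\]
and the errors of $u_*^n$ in $x$, $p$ and $\mu$ are $\bigo(\eps+\delta^2)$. Part (b) of Theorem~\ref{thm:main} holds for $u^n_*$ as well. The constants depend in addition on $c$.
\end{theorem}

Condition \eqref{nonres} holds with $c=\frac12$ for every $h\ge4\eps$. For non-resonant $h\le C\eps$, the guiding center has an $\bigo(\eps^2)$ error. This is the order obtained in \cite{hlw20} for maximal ordering, now for a general field. The position is accurate to a multiple of the gyroradius for step sizes up to $\eps^{3/4}$.

\begin{remark}\label{rem:start}
The proof of Theorem~\ref{thm:main}(a) only needs that $x^0$, $p(u^0)$ and $|v^0|^2$ are correct up to $\bigo(\delta)$. The starting velocity may thus be rotated about $b$ by any angle, as happens in staggered implementations. It must not be prescribed as the central difference in \eqref{twostep}, since this inflates the normal velocity by the factor $(1+\tau^2)^{1/2}$; cf.~\cite{hls22}.
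\end{remark}

\begin{remark}\label{rem:shearfree}
If $S\equiv0$, for example if $B$ has a constant direction, then the errors in Theorem~\ref{thm:main}(a) are $\bigo(h+\eps)$ for all $h,\eps\le1$. Tests in such fields do not reveal the restriction $h^2\ll\eps$.
\end{remark}

\section{Expansion of the exact solution}\label{sec:exact}

For a function $g(x,v)$ we set
\[
Dg=v\cdot\nabla_xg+E\cdot\nabla_vg,\qquad \partial_\varphi g=(v\times b)\cdot\nabla_vg .
\]
Along solutions of \eqref{ode} we then have
\begin{equation}\label{ddt}
\frac{\dd}{\dd t}\,g=Dg+\frac\beta\eps\,\partial_\varphi g .
\end{equation}
The {\it $k$th harmonic} of $g$ is
\[
g_k(x,v)=\frac1{2\pi}\int_0^{2\pi}g(x,R_\varphi v)\,\e^{-\iu k\varphi}\,\dd\varphi .
\]
It satisfies $g_k(x,R_\varphi v)=\e^{\iu k\varphi}g_k(x,v)$ and $\partial_\varphi g_k=\iu kg_k$. Along a solution, $g_k$ is thus a modulated oscillation with $k$ times the gyrofrequency. Working with these functions avoids an explicit phase. The elimination of harmonics used below is classical in guiding center theory; see \cite{filbet} for a rigorous treatment of \eqref{ode}.

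We say that $g$ is {\it of size $a$} if $g$ and each of its derivatives are $\bigo(a)$ on bounded sets.

If $g$ is a polynomial of degree $m$ in $v$, then so are its harmonics, and they vanish for $|k|>m$. With $w=|v|^2$, the means of the monomials are
\begin{equation}\label{means}
\begin{gathered}
(v_i)_0=p\,b_i,\qquad (v_iv_j)_0=p^2b_ib_j+\tfrac12(w-p^2)\,\Pi_{ij},\\
(v_iv_jv_l)_0=p^3b_ib_jb_l+\tfrac12\,p\,(w-p^2)\,(b_i\Pi_{jl}+b_j\Pi_{il}+b_l\Pi_{ij}).
\end{gathered}
\end{equation}

The slow variables are $Y=(x,p,w)\in\real^5$. They are invariant under $R_\varphi$, so multiplication by a function of $Y$ commutes with taking harmonics. Superscripts $x$ and $p$ will denote the corresponding components of a vector in $\real^5$. We have
\[
f:=DY=\bigl(v,\ E\cdot b+v\cdot b'v,\ 2E\cdot v\bigr).
\]
From $v\cdot b'v=p\,v_\perp\cdot b'b+v_\perp\cdot b'v_\perp$ and \eqref{shear} we obtain
\begin{equation}\label{fharm}
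\begin{gathered}
f_0=F(Y):=\bigl(pb,\ E\cdot b+\tfrac12(w-p^2)\dv b,\ 2p\,E\cdot b\bigr),\\
f_2+f_{-2}=(0,\ v\cdot Sv,\ 0).
\end{gathered}
\end{equation}
Since $\dv b=-b\cdot\nabla\beta/\beta$, the second component of $F$ contains the mirror force $-\mu\,b\cdot\nabla\beta$.

The oscillatory part of the expansion is
\begin{equation}\label{r}
r=\sum_{0<|k|\le2}\frac{\iu\eps}{k\beta}\,f_k .
\end{equation}
It is real and of size $\eps$. Its position component is $r^x=\eps\,v\times b/\beta$, so that $x+r^x=X$. As $Dr$ is a cubic polynomial in $v$, the formulas \eqref{means} give
\[
(Dr)_0=\eps\,G(Y)
\]
with a smooth function $G$ that is independent of $\eps$. The normal part of $G^x$ is the sum of the electric, curvature and gradient drifts,
\[
\Pi G^x=\beta^{-1}\bigl(E\times b+p^2\,b\times b'b+\mu\,b\times\nabla\beta\bigr).
\]
We cut off $F$ and $G$ smoothly outside a large ball that contains all arguments occurring below. The {\it slow equation}
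\begin{equation}\label{slow}
\dot z=H(z),\qquad H=F+\eps G,
\end{equation}
then has global solutions, whose derivatives are bounded independently of $\eps$.

\begin{theorem}\label{thm:exact}
For $0\le t\le T$ the solution of \eqref{ode} has the following properties.

(a) If $z$ solves \eqref{slow} with $z(0)=(Y+r)(u(0))$, then
\[
Y(u(t))=z(t)-r(u(t))+\bigo(\eps^2).
\]

(b) Put $X(t)=X(u(t))$, $s(t)=\int_0^tp(u(t'))\,\dd t'$ and $\Lambda(t)=\Phi'_{-s(t)}(X(t))$. Then
\[
\Phi_{-s(t)}(X(t))=X(0)+\eps\int_0^t\Lambda(t')\,G^x\bigl(Y(u(t'))\bigr)\,\dd t'+\bigo(\eps^2).
\]
\end{theorem}

\begin{proof}
Let $g=g_k$ be a harmonic of size $a$ with $k\ne0$. Applying \eqref{ddt} to $\eps g/(\iu k\beta)$ shows that
\begin{equation}\label{oscint}
\int_0^tg(u(t'))\,\dd t'=\bigo(a\eps).
\end{equation}
By partial integration, this bound persists if the integrand is multiplied by a function of time that is $\bigo(1)$ together with its derivative.

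(a) The definition of $r$ gives $\frac\beta\eps\partial_\varphi r=f_0-f$. Hence $Z(t)=(Y+r)(u(t))$ satisfies
\begin{equation}\label{Zdot}
\dot Z=F(Y)+Dr=H(Z)-F'(Y)\,r+\bigl(Dr-(Dr)_0\bigr)+\bigo(\eps^2).
\end{equation}
The second and third terms on the right are finite sums of harmonics of size $\eps$ with $k\neq0$. By \eqref{oscint} their integrals are $\bigo(\eps^2)$, and Gronwall's inequality yields $Z-z=\bigo(\eps^2)$.

(b) We have $\partial_s\Phi_{-s}(X)=-\Phi'_{-s}(X)\,b(X)$, and $\dot X=p\,b(x)+Dr^x$ by \eqref{Zdot}. Therefore
\begin{align*}
\frac{\dd}{\dd t}\,\Phi_{-s}(X)&=\Lambda\bigl(p\,b(x)-p\,b(X)+Dr^x\bigr)\\
&=\Lambda\bigl(\eps G^x(Y)-p\,b'r^x+Dr^x-(Dr^x)_0\bigr)+\bigo(\eps^2).
\end{align*}
Since $\dot\Lambda=\bigo(1)$, the claim follows from \eqref{oscint}.
\end{proof}

\section{Expansion of the numerical solution}\label{sec:num}

Let $Kg=g\circ\mathcal R$, so that $Kg_k=\e^{\iu k\theta}g_k$ and $KY=Y$. For the numerical solution, the factor $\eps/(k\beta)$ in \eqref{r} is replaced by $c_k=\frac h2\cot\frac{k\theta}2$:
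\begin{equation}\label{rh}
r_h=\sum_{0<|k|\le2}\iu\,c_k\,f_k .
\end{equation}
We have $c_{-k}=-c_k$, and \eqref{theta} gives
\begin{equation}\label{ck}
c_1=\frac\eps\beta,\qquad c_2=\frac\eps{2\beta}-\frac{h^2\beta}{8\eps},\qquad c_3=\frac\eps\beta\Bigl(3-\frac8{3-\tau^2}\Bigr).
\end{equation}
A bar will denote the mean of two consecutive values, as in $\bar X^j=\frac12(X^j+X^{j+1})$.

\begin{theorem}\label{thm:num}
Let $\delta\le1$, and let $u^n$ be computed by \eqref{boris} from a starting value $u^0=\bigo(1)$.

(a) The function $r_h$ is of size $\delta$, and
\[
r_h=r-\frac{h^2}\eps\,(0,\sigma,0).
\]

(b) If $z_h$ solves the slow equation \eqref{slow} with $z_h(0)=(Y+r_h)(u^0)$, then
\[
Y(u^n)=z_h(t^n)-r_h(u^n)+\bigo(\delta).
\]
The remainder is $\bigo(\delta^2)$ if, for some fixed $c'>0$,
\begin{equation}\label{nonres-num}
|\tau(x^{j+1/2})^2-3|\ge c'\qquad\text{for }\ jh\le T .
\end{equation}

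(c) Put $X^n=X(u^n)$, $s^n=h\sum_{j<n}p(\tu^j)$ and $\Lambda^j=\Phi'_{-\bar s^j}(\bar X^j)$. Then, without condition \eqref{nonres-num},
\[
\Phi_{-s^n}(X^n)=X^0+\eps h\sum_{j<n}\Lambda^j\,G^x\bigl(Y(\tu^j)\bigr)+\bigo(\eps\delta).
\]
\end{theorem}

\begin{proof}
(a) By \eqref{ck}, the terms with $k=\pm1$ in $r_h$ and $r$ are equal, and
\[
r_h-r=-\frac{h^2\beta}{8\eps}\,(\iu f_2-\iu f_{-2})=-\frac{h^2\beta}{16\eps}\,\partial_\varphi(f_2+f_{-2}).
\]
The claim follows from \eqref{fharm} and $\partial_\varphi(v\cdot Sv)=2\,v\cdot\widehat bSv=16\sigma/\beta$.

(b) The coefficients $c_k$ satisfy
\begin{equation}\label{cancel}
\iu c_k(\e^{\iu k\theta}-1)+\tfrac h2(\e^{\iu k\theta}+1)=0 ,
\end{equation}
and so $(K-1)r_h+\frac h2(K+1)f=hF(Y)$. Let $Z^j=(Y+r_h)(u^j)$. Lemma~\ref{lem:step} below, applied to $Y+r_h$, gives
\begin{equation}\label{Zstep}
Z^{j+1}-Z^j=h\Bigl[F(Y)+\tfrac12(K+1)Dr_h\Bigr](\tu^j)+d^{j+1}-d^j+\bigo(h^3),
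\end{equation}
with $d^j=\bigo(h^2)$. Since $Dr_h=\bigo(\delta)$ and $Y(\tu^j)=Z^j+\bigo(\delta)$, summation yields
\[
Z^n=Z^0+h\sum_{j<n}H(Z^j)+\bigo(\delta).
\]
The values $z_h(t^n)$ satisfy the same relation. The discrete Gronwall inequality therefore shows that $Z^n-z_h(t^n)=\bigo(\delta)$, which is the first claim.

For the second claim we examine the terms of size $\delta$. By (a) and Lemma~\ref{lem:mean} we have $(Dr_h)_0=(Dr)_0=\eps G(Y)$. As $Dr_h$ is a cubic polynomial in $v$,
\begin{equation}\label{g1}
\tfrac12(K+1)Dr_h=\eps G(Y)+g,
\end{equation}
where $g$ is a sum of harmonics of size $\delta$ with $1\le|k|\le3$. Next, \eqref{step1} gives
\begin{equation}\label{rho}
\bar Z^j=(Y+\rho)(\tu^j)+\bigo(h\delta),\qquad \rho=\tfrac12(K+1)r_h+\tfrac h4(K-1)f .
\end{equation}
The function $\rho$ is a sum of harmonics of size $\delta$ with $1\le|k|\le2$. Taylor expansion yields
\[
H\bigl(Y(\tu^j)\bigr)=H(\bar Z^j)-\bigl(F'(Y)\rho\bigr)(\tu^j)+\bigo(\delta^2).
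\]
We insert this and \eqref{g1} into \eqref{Zstep} and sum over $j$. Under condition \eqref{nonres-num}, Lemma~\ref{lem:sums} bounds the contribution of $g-F'(Y)\rho$ by $\bigo(\delta^2)$. Hence
\[
Z^n=Z^0+h\sum_{j<n}H(\bar Z^j)+\bigo(\delta^2).
\]
The midpoint rule has order two, so $z_h(t^n)$ satisfies the same relation with remainder $\bigo(h^2)$. For $e^n=|Z^n-z_h(t^n)|$ we obtain
\[
e^n\le C\delta^2+Ch\sum_{j\le n}e^j .
\]
The term with $j=n$ is $\bigo(h\delta)=\bigo(\delta^2)$ by the first claim. The discrete Gronwall inequality now gives $e^n=\bigo(\delta^2)$.

(c) The position component of $r_h$ is $r^x$, which is of size $\eps$. With $p^j=p(\tu^j)$, the position component of \eqref{Zstep} reads
\[
X^{j+1}-X^j=h\,p^j\,b(x^{j+1/2})+\tfrac h2\bigl[(K+1)Dr^x\bigr](\tu^j)+(d^{j+1}-d^j)^x+\bigo(h^3).
\]
Here $Dr^x$ is of size $\eps$ and only quadratic in $v$, so it has no third harmonic. As in \eqref{rho}, we have
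\[
\bar X^j=x^{j+1/2}+\rho^x(\tu^j)+\bigo(h\eps+h^2),
\]
where $\rho^x$ consists of harmonics of size $h+\eps$ with $k=\pm1$. Since $(h+\eps)^2\le2\eps\delta$, it follows that
\begin{equation}\label{Xstep}
X^{j+1}-X^j-h\,p^j\,b(\bar X^j)=h\bigl[\eps G^x(Y)+\widehat g\,\bigr](\tu^j)+(d^{j+1}-d^j)^x+\bigo(h\eps\delta),
\end{equation}
where
\[
\widehat g=-p\,b'\rho^x+\sum_{0<|k|\le2}\tfrac12(1+\e^{\iu k\theta})(Dr^x)_k .
\]
The harmonics of $\widehat g$ with $k=\pm1$ are of size $h+\eps$, those with $k=\pm2$ are of size $\eps$, and there are no others. By Lemma~\ref{lem:sums}, all partial sums of $h\,\widehat g(\tu^j)+(d^{j+1}-d^j)^x$ are $\bigo(\eps\delta)$.

The increments of $s^j$ and $X^j$ are $\bigo(h)$. Expanding $(s,X)\mapsto\Phi_{-s}(X)$ at $(\bar s^j,\bar X^j)$ thus gives
\[
\Phi_{-s^{j+1}}(X^{j+1})-\Phi_{-s^j}(X^j)=\Lambda^j\bigl(X^{j+1}-X^j-h\,p^j\,b(\bar X^j)\bigr)+\bigo(h^3).
\]
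We insert \eqref{Xstep} and sum over $j$. Since $\Lambda^{j+1}-\Lambda^j=\bigo(h)$, summation by parts shows that the terms with $\widehat g$ and $d^j$ contribute $\bigo(\eps\delta)$. This proves (c).
\end{proof}

It remains to prove the three lemmas used above. They hold for all $h,\eps\le1$.

\begin{lemma}\label{lem:step}
If $g$ is of size $1$, then
\begin{equation}\label{step1}
g(u^j)=\bigl[g-\tfrac h2Dg\bigr](\tu^j)+\bigo(h^2),\qquad
g(u^{j+1})=\bigl[K(g+\tfrac h2Dg)\bigr](\tu^j)+\bigo(h^2).
\end{equation}
Moreover, there is a sequence $d^j=\bigo(h^2)$ such that
\begin{equation}\label{step2}
g(u^{j+1})-g(u^j)=\bigl[(K-1)g+\tfrac h2(K+1)Dg\bigr](\tu^j)+d^{j+1}-d^j+\bigo(h^3).
\end{equation}
\end{lemma}

\begin{proof}
Taylor expansion in $s$ gives $g\circ\Psi_s=g+s\,Dg+s^2Qg+\bigo(s^3)$, where $Q$ is a second-order differential operator with smooth coefficients. Together with \eqref{rotform} this proves \eqref{step1}. In the difference $g(u^{j+1})-g(u^j)$, the terms of second order are
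\[
\tfrac{h^2}4\bigl(Qg(\mathcal R\tu^j)-Qg(\tu^j)\bigr)=\tfrac{h^2}4\bigl(Qg(u^{j+1})-Qg(u^j)\bigr)+\bigo(h^3).
\]
So \eqref{step2} holds with $d^j=\frac{h^2}4Qg(u^j)$.
\end{proof}

\begin{lemma}\label{lem:sums}
Let $g=g_k$ be a harmonic of size $a$. Then
\[
h\sum_{j<n}g(\tu^j)=\bigo(a\,\delta_k),
\]
where $\delta_{\pm1}=h+\eps$ and $\delta_{\pm2}=\delta$. Under condition \eqref{nonres-num}, the bound also holds for $k=\pm3$ with $\delta_{\pm3}=h+\eps$.
\end{lemma}

\begin{proof}
Let $m^j$ be the value of $h/(\e^{\iu k\theta}-1)=-\frac h2-\iu c_k$ at $x^{j+1/2}$. We claim that
\[
m^j=\bigo(\delta_k),\qquad m^{j+1}-m^j=\bigo(h\delta_k).
\]
For $|k|\le2$ this is immediate from \eqref{ck}. For $|k|=3$, write $\tau_j=\tau(x^{j+1/2})$. Then $\tau_{j+1}^2-\tau_j^2=\bigo(h\tau_j^2)$, and both $1/|3-\tau_j^2|$ and $\tau_j^2/|3-\tau_j^2|$ are bounded by \eqref{nonres-num}. Hence $1/(3-\tau_j^2)$ is bounded and has increments $\bigo(h)$, and the claim again follows from \eqref{ck}.

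Since $\tu^{j+1}=\mathcal R\tu^j+\bigo(h)$, we have
\[
h\,g(\tu^j)=m^j\bigl(g(\mathcal R\tu^j)-g(\tu^j)\bigr)=m^j\bigl(g(\tu^{j+1})-g(\tu^j)\bigr)+\bigo(ah\delta_k).
\]
Summation by parts completes the proof.
\end{proof}

\begin{lemma}\label{lem:mean}
The function $\sigma$ of \eqref{eta} satisfies $(D\sigma)_0=0$.
\end{lemma}

\begin{proof}
We first note that $\tr A=0$ and $\tr(Ab')=0$. Indeed, $A=\Pi A\Pi$, and in view of \eqref{shear} it suffices to consider the traces of $A$, $A\widehat b$ and $AS$. These are multiples of the traces of $\widehat bS$, $A\widehat b$ and $\widehat bS^2$. Each is the product of a symmetric and a skew-symmetric matrix, and so its trace vanishes.

Let $A'[y]$ denote the derivative of $A$ in the direction $y$. Then
\[
D\sigma=2E\cdot Av+v\cdot A'[v]\,v .
\]
The first term has mean $2p\,E\cdot Ab=0$. If $e_1,e_2$ is an orthonormal basis of the plane orthogonal to $b$, then by \eqref{means} the second term has mean
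\[
p^3\,b\cdot A'[b]\,b+\tfrac12\,p\,(w-p^2)\Bigl(\sum_{i}e_i\cdot A'[b]\,e_i+2\sum_{i}e_i\cdot A'[e_i]\,b\Bigr).
\]
Differentiating $Ab=0$ gives $A'[y]\,b=-Ab'y$, and hence $b\cdot A'[b]\,b=0$. The first sum therefore equals $\tr A'[b]=0$, and the second equals $-\tr(Ab')=0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:filter}}\label{sec:proof}

\noindent{\bf Theorem~\ref{thm:main}(a).}
We only use that $Y(u^0)=Y(u(0))+\bigo(\delta)$, which also proves Remark~\ref{rem:start}. The functions $z$ and $z_h$ of Theorems~\ref{thm:exact} and~\ref{thm:num} solve the same equation, and their initial values differ by $\bigo(\delta)$. Since $r$ and $r_h$ are $\bigo(\delta)$, we obtain
\begin{equation}\label{Yerr}
Y(u^n)-Y(u(t^n))=\bigo(\delta).
\end{equation}
This gives the three bounds, because $\mu=(w-p^2)/(2\beta(x))$ is a smooth function of $Y$.

If $S\equiv0$, then $r_h=r$ is of size $\eps$ for every $h$. The proof of the first claim of Theorem~\ref{thm:num}(b) then holds with $h+\eps$ in place of $\delta$. This proves Remark~\ref{rem:shearfree}.

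\medskip\noindent{\bf Theorem~\ref{thm:main}(b).}
Besides \eqref{Yerr}, we only use that $X^0=X(0)+\bigo(\eps\delta)$. The functions $Y(u(t))$ and $\Lambda(t)$ have bounded time derivatives. From \eqref{Yerr} we get
\[
Y(\tu^j)=Y(u(t^j))+\bigo(\delta),\qquad s^j=s(t^j)+\bigo(\delta),\qquad \Lambda^j=\Lambda(t^j)+\bigo(\delta).
\]
The sum in Theorem~\ref{thm:num}(c) thus differs from the integral in Theorem~\ref{thm:exact}(b) by $\bigo(\eps\delta)$, and so
\[
\Phi_{-s^n}(X^n)=\Phi_{-s(t^n)}(X(t^n))+\bigo(\eps\delta).
\]
Applying $\Phi_{s^n}$ gives the result with $\ell_n=s^n-s(t^n)$.

\medskip\noindent{\bf Theorem~\ref{thm:main}(c).}
Let $\eps\le h$ and $n\ge1$, and put
\[
\varsigma=\dot x(0)\cdot S(x(0))\,\dot x(0),\qquad m=\min(1,h^2/\eps).
\]
We apply \eqref{step2} to $p+\sum_{k=\pm1}\iu c_kf_k^p$. This function differs from $p$ by a function of size $\eps$, whatever the value of $\delta$. By \eqref{cancel} and \eqref{fharm},
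\[
p(u^n)-p(u^0)=h\sum_{j<n}\Bigl[F^p(Y)+\tfrac12(K+1)(v\cdot Sv)\Bigr](\tu^j)+\bigo(h).
\]
For the exact solution, \eqref{oscint} gives
\[
p(u(t^n))-p(u(0))=\int_0^{t^n}F^p\bigl(Y(u(t))\bigr)\,\dd t+\bigo(\eps).
\]
Up to time $t^n$, the variables $Y$ of both solutions stay within $\bigo(t^n)$ of their common initial value. The two terms with $F^p$ therefore differ by $\bigo((t^n)^2)$.

The function $v\cdot Sv$ consists of the harmonics $k=\pm2$, and
\[
|\e^{\pm2\iu\theta}-1|=2\sin\theta\le\frac4\tau\le\frac{8\eps}h .
\]
So each of these harmonics changes by $\bigo(\eps/h)$ under $K$, and by $\bigo(h+\eps/h)$ from $\tu^j$ to $\tu^{j+1}$. Since $n(h+\eps/h)\le2t^n/m$, we find
\[
\bigl[\tfrac12(K+1)(v\cdot Sv)\bigr](\tu^j)=\varsigma+\bigo(t^n/m)\qquad\text{for }\ j<n .
\]
Altogether, with a constant $C$,
\[
\bigl|p(u^n)-p(u(t^n))\bigr|\ge t^n\Bigl(|\varsigma|-C\,\frac{t^n}m\Bigr)-Ch .
\]
We choose $a=\min(T,|\varsigma|/(2C))$. The ratio $h/m=\max(h,\eps/h)$ is at most $\max(h_0,1/C_0)$. For small $h_0$ and large $C_0$ we thus have $h\le am/2$ and $Ch\le a|\varsigma|m/8$. There is then an $n$ with $am/2\le t^n\le am$, and for this $n$ the error is at least $a|\varsigma|m/8$.

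\medskip\noindent{\bf Theorem~\ref{thm:filter}.}
The filter changes $v$ by $\bigo(\delta)$ and hence $X$ by $\bigo(\eps\delta)$. The proofs of (a) and (b) above therefore apply to Algorithm~\ref{alg:filter}. In particular, $x^{j+1/2}=x(t^j)+\bigo(\delta)$.

We may assume that $\delta$ is below a fixed small threshold, since otherwise the remaining claims follow from the boundedness of the solutions. Condition \eqref{nonres-num} is then satisfied. Indeed, for $h\ge4\eps$ we have $\tau\ge2$ everywhere. For $h<4\eps$ the gradient of $\tau$ is bounded, and \eqref{nonres} implies $|\tau(x^{j+1/2})-\sqrt3|\ge c/4$.

Because of $b\cdot\eta=\sigma$ and $v\cdot\eta=0$, we have
\[
Y\Bigl(x,\;v\pm\frac{h^2}\eps\,\eta(u)\Bigr)=Y(u)\pm\frac{h^2}\eps\,(0,\sigma(u),0)+\bigo(\delta^2).
\]
The same change of $v$ alters $r$ and $r_h$ by $\bigo(\delta^2)$. With Theorem~\ref{thm:num}(a), this gives
\[
(Y+r_h)(u^0)=(Y+r)(u(0))+\bigo(\delta^2),\qquad (Y+r)(u^n_*)=(Y+r_h)(u^n)+\bigo(\delta^2).
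\]
The first relation shows that $z_h-z=\bigo(\delta^2)$ on $[0,T]$. The second relation, together with Theorems~\ref{thm:num}(b) and~\ref{thm:exact}(a), then yields
\[
(Y+r)(u^n_*)-(Y+r)(u(t^n))=\bigo(\delta^2).
\]
The position component of this estimate is the bound for $X$. The bounds for $x$, $p$ and $\mu$ follow from $r=\bigo(\eps)$.\qed

\section{Step sizes beyond the threshold}\label{sec:large}

For $h^2\ge c\eps$ the angle $\theta$ is within $\bigo(h)$ of $\pi$, and the second harmonic no longer oscillates rapidly. The appropriate expansion then consists of a smooth and an alternating part. Such an expansion, with a slow frequency $4\eps/h^2$, was obtained in \cite{hls22} for maximal ordering and small normal velocities. For \eqref{ode} with general initial data, the two parts interact at leading order.

\begin{theorem}\label{thm:large}
Assume that $\gamma=\eps/h^2$ is bounded by a constant $\gamma_0$. Then Algorithm~\ref{alg:boris} satisfies, at $t=nh\le T$,
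\[
x^n=y(t)+\bigo(h),\qquad v^n=q(t)\,b(y(t))+(-1)^n\zeta(t)+\bigo(h).
\]
Here, with all fields evaluated at $y$,
\begin{equation}\label{limit}
\begin{aligned}
\dot y&=q\,b,\\
\dot q&=E\cdot b+\zeta\cdot b'\zeta,\\
\dot\zeta&=\frac{4\gamma}\beta\,b\times\zeta-q\,b'\zeta-q\,(\zeta\cdot b'b)\,b ,
\end{aligned}
\end{equation}
and $y(0)=x(0)$, $q(0)=p(u(0))$, $\zeta(0)=\Pi(x(0))\,\dot x(0)$. The constants depend in addition on $\gamma_0$.
\end{theorem}

\begin{proof}
Along \eqref{limit} we have $\frac{\dd}{\dd t}(\zeta\cdot b)=0$, so that $\zeta\cdot b=0$. This implies $\frac{\dd}{\dd t}(q^2+|\zeta|^2)=2q\,E\cdot b$. The solution therefore exists and is bounded on $[0,T]$.

From $\pi-\theta=2\arctan(1/\tau)=4\gamma h/\beta+\bigo(h^3)$ we obtain
\[
R_\theta v=pb-v_\perp+\frac{4\gamma h}\beta\,v\times b+\bigo(h^2).
\]
Let $g^{\rm e}$ and $g^{\rm o}$ be the even and odd parts of a function $g$ with respect to $v_\perp$. For $g$ of size $1$ it follows that
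\[
(K+1)g=2g^{\rm e}+\bigo(h),\qquad (K-1)g=-2g^{\rm o}+\bigo(h).
\]
Applying \eqref{step1} to $Y$ gives $Y(u^{n+1})-Y(u^n)=hf^{\rm e}(u^n)+\bigo(h^2)$. The position and parallel components of $f^{\rm e}$ are $pb$ and $E\cdot b+v_\perp\cdot b'v_\perp$.

For $g=v_\perp$ we have $Dg=\Pi E-(v\cdot b'v)\,b-p\,b'v$, and hence
\[
(Dg)^{\rm o}=-p\,b'v_\perp-p\,(v_\perp\cdot b'b)\,b .
\]
Adding the two formulas in \eqref{step1} yields
\[
g(u^{n+1})+g(u^n)=h\Bigl[\frac{4\gamma}\beta\,v\times b-(Dg)^{\rm o}\Bigr](u^n)+\bigo(h^2).
\]
Consequently, the triple $\bigl(x^n,\,p(u^n),\,(-1)^ng(u^n)\bigr)$ satisfies the explicit Euler scheme for \eqref{limit} up to $\bigo(h^2)$ per step. The discrete Gronwall inequality gives the result.
\end{proof}

By \eqref{shear}, the force $\zeta\cdot b'\zeta$ is the sum of the correct mirror force $\frac12|\zeta|^2\dv b$ and a spurious force $\zeta\cdot S\zeta$. The latter averages out when $\zeta$ rotates rapidly, which is the case for $\gamma\gg1$.

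\section{An example}\label{sec:example}

Consider the vacuum field
\[
B(x)=(x_1,\,-x_2,\,1)^\top,\qquad E=0,
\]
with $x(0)=0$ and $\dot x(0)=(a_1,a_2,a_3)^\top$. On the $x_3$-axis we have
\[
\beta=1,\qquad b=(0,0,1)^\top,\qquad b'=S=\mathrm{diag}(1,-1,0).
\]
There is no mirror force on the axis, and Theorem~\ref{thm:exact} gives the free motion $x(t)=(0,0,a_3t)^\top+\bigo(\eps)$.

The solution of \eqref{limit} also stays on the axis, where the system reduces to
\[
\dot y_3=q,\qquad \dot q=\zeta_1^2-\zeta_2^2,\qquad
\dot\zeta_1=-q\zeta_1-4\gamma\zeta_2,\qquad \dot\zeta_2=q\zeta_2+4\gamma\zeta_1 .
\]
For $\gamma>0$ it has the first integral $q-\zeta_1\zeta_2/(4\gamma)$. Since $\sigma=v_1v_2/4$ on the axis, this is the filtered parallel velocity $p-(h^2/\eps)\,\sigma$ of Algorithm~\ref{alg:filter}.

For $\gamma=0$ we find $\zeta_1=a_1\e^{-y_3}$ and $\zeta_2=a_2\e^{y_3}$, and therefore
\[
\dot y_3^{\,2}+a_1^2\,\e^{-2y_3}+a_2^2\,\e^{2y_3}=a_1^2+a_2^2+a_3^2 .
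\]
If $a_1a_2a_3\ne0$, then $y_3$ oscillates periodically in a potential well. By Theorem~\ref{thm:large} and the smooth dependence of \eqref{limit} on $\gamma$, the Boris algorithm follows this oscillation up to $\bigo(h+\eps/h^2)$ on every fixed time interval. For $\eps\ll h^2\ll1$ it thus reflects the particle at mirror points that do not exist, although it conserves the energy exactly.

\section*{Appendix: Implementation}

On the plane orthogonal to $b$, the map $L\mapsto\frac12(L+\widehat bL\widehat b)$ annihilates $\Pi$ and $\widehat b$ and leaves $S$ unchanged. By \eqref{shear}, we therefore have
\[
Sv=\tfrac12\bigl(b'v_\perp+b\times b'(b\times v)\bigr),\qquad
Av=\frac\beta{16}\bigl(b\times b'v_\perp-b'(b\times v)\bigr).
\]
The filter \eqref{eta} thus needs two directional derivatives $b'y$. They can be replaced by the difference quotients $(b(x+\delta y)-b(x))/\delta$. This changes the filtered velocities by $\bigo(\delta^2)$ and does not affect the proof of Theorem~\ref{thm:filter}. The extra cost is three evaluations of $B$ at the start and at each output time.

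\small
\begin{thebibliography}{99}

\bibitem{ascher}
{\sc Ascher, U.~M., and Reich, S.}
The midpoint scheme and variants for Hamiltonian systems: advantages and pitfalls.
{\em SIAM J. Sci. Comput. 21} (1999), 1045--1065.

\bibitem{birdsall}
{\sc Birdsall, C.~K., and Langdon, A.~B.}
{\em Plasma Physics via Computer Simulation}. McGraw-Hill, New York, 1985.

\bibitem{boris}
{\sc Boris, J.~P.}
Relativistic plasma simulation -- optimization of a hybrid code.
In {\em Proc. Fourth Conference on Numerical Simulation of Plasmas} (1970), 3--67.

\bibitem{chartier}
{\sc Chartier, P., Crouseilles, N., Lemou, M., M\'ehats, F., and Zhao, X.}
Uniformly accurate methods for three dimensional Vlasov equations under strong magnetic field with varying direction.
{\em SIAM J. Sci. Comput. 42} (2020), B520--B547.

\bibitem{chin}
{\sc Chin, S.~A., and Cator, D.}
The anatomy of Boris type solvers and the Lie operator formalism for deriving large time-step magnetic field integrators.
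arXiv:2109.01901 (2021).

\bibitem{cohen}
{\sc Cohen, R.~H., Friedman, A., Grote, D.~P., and Vay, J.-L.}
Large-timestep mover for particle simulations of arbitrarily magnetized species.
{\em Nucl. Instrum. Methods Phys. Res. A 577} (2007), 52--57.

\bibitem{filbet}
{\sc Filbet, F., and Rodrigues, L.~M.}
Asymptotics of the three-dimensional Vlasov equation in the large magnetic field limit.
{\em J. \'Ec. polytech. Math. 7} (2020), 1009--1067.

\bibitem{hl20}
{\sc Hairer, E., and Lubich, C.}
Long-term analysis of a variational integrator for charged-particle dynamics in a strong magnetic field.
{\em Numer. Math. 144} (2020), 699--728.

\bibitem{hls22}
{\sc Hairer, E., Lubich, C., and Shi, Y.}
Large-stepsize integrators for charged-particle dynamics over multiple time scales.
{\em Numer. Math. 151} (2022), 659--691.

\bibitem{hlw20}
{\sc Hairer, E., Lubich, C., and Wang, B.}
A filtered Boris algorithm for charged-particle dynamics in a strong magnetic field.
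{\em Numer. Math. 144} (2020), 787--809.

\bibitem{gni}
{\sc Hairer, E., Lubich, C., and Wanner, G.}
{\em Geometric Numerical Integration}, 2nd ed. Springer, Berlin, 2006.

\bibitem{hochbruck}
{\sc Hochbruck, M., and Merk, S.}
Boris-type exponential integrators for charged-particle dynamics in strong magnetic fields.
arXiv:2609.35679 (2026).

\bibitem{ls23}
{\sc Lubich, C., and Shi, Y.}
On a large-stepsize integrator for charged-particle dynamics.
{\em BIT 63} (2023), article 14.

\bibitem{northrop}
{\sc Northrop, T.~G.}
{\em The Adiabatic Motion of Charged Particles}. Interscience, New York, 1963.

\bibitem{parker}
{\sc Parker, S.~E., and Birdsall, C.~K.}
Numerical error in electron orbits with large $\omega_{ce}\Delta t$.
{\em J. Comput. Phys. 97} (1991), 91--102.

\bibitem{ricketson}
{\sc Ricketson, L.~F., and Chac\'on, L.}
An energy-conserving and asymptotic-preserving charged-particle orbit implicit time integrator for arbitrary electromagnetic fields.
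{\em J. Comput. Phys. 418} (2020), 109639.

\bibitem{wangzhao}
{\sc Wang, B., and Zhao, X.}
Error estimates of some splitting schemes for charged-particle dynamics under strong magnetic field.
{\em SIAM J. Numer. Anal. 59} (2021), 2075--2105.

\bibitem{xiao}
{\sc Xiao, J., and Qin, H.}
Slow manifolds of classical Pauli particle enable structure-preserving geometric algorithms for guiding center dynamics.
{\em Comput. Phys. Commun. 265} (2021), 107981.

\end{thebibliography}

\end{document}
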